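\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vm}{v_{max}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\poly}[1]{\mathsf{poly}(#1)}

\title{Computing EF1 and Fractionally Pareto-Optimal Allocations\\
from a System of Min-Max Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of dividing $m$ indivisible goods among $n$ agents with
additive valuations so that the outcome is envy-free up to one good (EF1) and
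fractionally Pareto-optimal (fPO). The main theorem of Garg and Murhekar states
that this can be done in time $\poly{n,m,U}$, where $U$ bounds the number of
utility values an agent can attain. We give a short proof. We write down one
system of min-max equations and show that each of its integer solutions yields
an EF1+fPO allocation, with no special treatment of ties or of degenerate
instances.

The running time relies on one deep cited result, the recent polynomial-time
algorithm for mean-payoff games, so the proof is not elementary. We show that no
proof can avoid this difficulty: even restricted to six values per agent, the
theorem implies that mean-payoff games are solvable in polynomial time.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fair division asks how to share resources so that the outcome is both
\emph{fair} and \emph{efficient}. When goods are indivisible, some envy may be
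unavoidable, and the usual fairness requirement is \emph{envy-freeness up to one
good} (EF1)~\cite{Budish,Lipton}. The usual efficiency requirement is
\emph{Pareto-optimality} (PO), or its strengthening fPO, which also rules out
improvements that split goods.

For additive valuations, Caragiannis et al.~\cite{CKM} proved that EF1 and PO
are compatible. Barman, Krishnamurthy, and Vaish~\cite{BKV} computed an EF1+PO
allocation in pseudo-polynomial time, and obtained the existence of EF1+fPO
allocations by a limit argument. Garg and Murhekar~\cite{GM} then stated that an
EF1+fPO allocation can be computed in time $\poly{n,m,U}$. This bound is
pseudo-polynomial in general, and polynomial when each agent has constantly many
values for the goods. Their algorithm raises prices and moves goods along
alternating paths. Mahara~\cite{Mahara} reports a gap in their Lemma~4, which
bounds the number of steps during which the set of least spenders stays the same.

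In this paper we prove their theorem without following a market process. Each
agent bids on the goods, nearly in proportion to her values, and bids just high
enough to fill a common budget. These conditions form a monotone system of
equations. A direct check shows that \emph{every} integer solution is fair and
efficient (Lemmas~\ref{lem:cert} and~\ref{lem:key}), and dynamic programming
turns the system into an energy game of size $\poly{n,m,U}$
(Lemma~\ref{lem:solve}). The argument needs no alternating paths, no least
spenders, no generic perturbation, and no reduction to instances satisfying
Hall's condition.

We state two limitations at the outset. First, we solve the energy game by
citing the polynomial-time algorithm for mean-payoff games
(Theorem~\ref{thm:games}). That result carries the algorithmic difficulty, and
we do not reprove or simplify it. We therefore fall short of a proof from first
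principles. We show instead that the cited result is a \emph{consequence} of the
theorem (Theorem~\ref{thm:hard}), so every proof must establish or import it.
What we simplify is everything else. Second, we count bit operations, so our
bounds include a polynomial factor in the input length. We do not prove a
strongly polynomial bound.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}\hline
Result & Where & Uses Theorem~\ref{thm:games}\\\hline\hline
EF1+fPO allocations exist & Lemmas~\ref{lem:cert}--\ref{lem:key} & no\\\hline
EF1+PO in time $\poly{n,m,\vm}$ & Remark~\ref{rem:po} & no\\\hline
EF1+fPO in time $\poly{n,m,U}$ & Theorem~\ref{thm:main} & yes\\\hline
EF1+fPO is as hard as mean-payoff games & Theorem~\ref{thm:hard} & no\\\hline
\end{tabular}
\caption{What is proved here. The first two statements are due to~\cite{BKV}
and the third to~\cite{GM}.}
\end{table}

\subsection{Related Work}

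\paragraph{EF1+fPO for goods.}
Mahara~\cite{Mahara} gave a polynomial-time algorithm for a fixed number of
agents. The closest work is~\cite{DIM}. As described by Shah~\cite{Shah}, it
finds an EF1+fPO allocation in strongly polynomial time, by computing ``ceiling''
weights at which the goods that only one agent can receive have bounded total
price. That result is stronger than Theorem~\ref{thm:main}, and its weights are
close in spirit to ours. We know it only through Shah's description. We thus
cannot compare the two proofs line by line, and we claim no priority over it.

\paragraph{Borrowed ideas.}
Lemma~\ref{lem:cert} is an approximate form of the price-EF1 criterion
of~\cite{BKV}, where values are also rounded to powers of a number close to one.
Bidding in small discrete increments comes from ascending auctions~\cite{KC}.
Describing the outcome as a fixed point of a monotone map is familiar from
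stable matching~\cite{Fleiner,HM}. The link between min-max systems, potentials,
and mean-payoff games is classical~\cite{GKK,Brim}.

\paragraph{Mean-payoff games.}
Whether these games~\cite{GKK,ZP} are solvable in polynomial time was open until
2026. A preprint of OpenAI, with an exposition by Fearnley, gives a
polynomial-time algorithm for fixed points of max-norm contractions; see the
account in \cite[Section~3.6]{Nested}. Strongly polynomial bounds for
deterministic games appear in the preprints~\cite{LXF,Explicit}.

\section{Preliminaries}

We write $[t]=\{1,\dots,t\}$. The symbol $\ind{P}$ is $1$ if $P$ holds and $0$
otherwise, and $\max\emptyset=-\infty$.

\paragraph{Problem setting.}
There are agents $N=[n]$ with $n\ge2$ and goods $M=[m]$. Agent $i$ has a value
$v_{ig}\in\Z_{\ge0}$ for good $g$, and $v_i(S)=\sum_{g\in S}v_{ig}$. Let
$M_i=\{g: v_{ig}>0\}$, $\vm=\max_{i,g}v_{ig}$, and
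$U=\max_i|\{v_i(S):S\subseteq M\}|$. A good that nobody values can be given to
anyone at the end, so we assume there is no such good. An instance is
\emph{$k$-ary} if each agent has at most $k$ distinct values for the goods.

\paragraph{Fairness and efficiency.}
An \emph{allocation} $\x$ partitions $M$ into bundles $\x_1,\dots,\x_n$. It is
EF1 if, for all agents $i,h$ with $\x_h\neq\emptyset$, some $j\in\x_h$ satisfies
$v_i(\x_i)\ge v_i(\x_h\setminus\{j\})$. It is fPO if no fractional allocation
gives every agent at least as much value and some agent more, and PO if no
integral allocation does so.

\paragraph{Weights.}
Throughout, let
\[
K=30\,nm\,\vm^{\,n},\qquad \rho=e^{1/K},\qquad C=m\vm+1 .
\]
Since $e^s<1+2s$ for $0<s\le1$, we have
\begin{equation}\label{eq:rho}
\rho^5<1+\frac1{2m\vm+1}\qquad\text{and}\qquad \rho^{3n}<1+\vm^{-n}.
\end{equation}
In the next lemma, think of $w_iv_{ig}$ as the price agent $i$ pays for good $g$
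and of $C$ as her budget. Errors of a few factors of $\rho$ are harmless because
the values are integers.

\begin{lemma}\label{lem:cert}
Let $\x$ be an allocation. Suppose each agent $i$ has a weight $w_i>0$ and a
good $j_i\in M$ with
\begin{gather}
w_hv_{hg}\le\rho^3w_iv_{ig}\quad\text{for all }g\in\x_i,\ h\in N,
\label{eq:mbb}\\
w_i\,v_i(\x_i\setminus\{j_i\})\le\rho C,\qquad
w_i\bigl(v_i(\x_i)+\tfrac12\bigr)\ge C/\rho. \label{eq:budget}
\end{gather}
Then $\x$ is EF1 and fPO.
\end{lemma}

\begin{proof}
For any agents $i,h$,
\[
w_i\,v_i(\x_h\setminus\{j_h\})\le\rho^3w_h\,v_h(\x_h\setminus\{j_h\})
\le\rho^4C\le\rho^5w_i\bigl(v_i(\x_i)+\tfrac12\bigr)<w_i\bigl(v_i(\x_i)+1\bigr),
\]
where the last step uses~\eqref{eq:rho}. By integrality,
$v_i(\x_h\setminus\{j_h\})\le v_i(\x_i)$. This gives EF1 whether or not
$j_h\in\x_h$.

By~\eqref{eq:mbb}, every good has positive value to its owner. For each
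$g\in\x_i$ and $h\ne i$, draw an arc $i\to h$ with \emph{gain} $v_{hg}/v_{ig}$,
and multiply gains along walks. The weights in~\eqref{eq:mbb} cancel around a
simple cycle, so its gain is at most $\rho^{3n}<1+\vm^{-n}$. This gain is a
fraction with denominator at most $\vm^{\,n}$, so it is at most $1$. Hence the
walks starting at $i$, including the empty one, have a largest gain
$\lambda_i\ge1$. For all $g\in\x_i$ and $h\in N$ we get
$\lambda_iv_{ig}\ge\lambda_hv_{hg}$. Thus $\x$ maximizes $\sum_i\lambda_iv_i$
over all fractional allocations, and so it is fPO.
\end{proof}

\paragraph{Games.}
A \emph{mean-payoff game} is a digraph with integer edge weights in which every
vertex has an outgoing edge and belongs to one of two players, Max and Min. A
token moves forever, each edge being chosen by the owner of the current vertex.
\emph{Solving} the game means finding the starting vertices from which Max can
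make the lower limit of the average weight nonnegative.

An \emph{energy system} has one equation for each of its variables $z_u$, of the
form
\[
z_u=\max\{0,\min(\tau_1,\dots,\tau_r)\}\qquad\text{or}\qquad
z_u=\max\{0,\tau_1,\dots,\tau_r\}.
\]
Each term $\tau$ is an integer, or a variable plus an integer. All integers are
written in binary.

\begin{theorem}[\cite{LXF,Explicit}]\label{thm:games}
Mean-payoff games can be solved in deterministic polynomial time. Equivalently,
the least solution of an energy system over $\Z_{\ge0}\cup\{\infty\}$ can be
computed in deterministic polynomial time.
\end{theorem}

For the first sentence, see~\cite{Explicit}, or combine \cite[Theorem~2]{LXF}
with the reduction to discounted games in~\cite{ZP}. The equivalence is older.
The least solution lists the minimum initial credits of an energy
game~\cite{Brim}, and these are found by binary search with one mean-payoff game
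per test~\cite{Bouyer}.

\section{Finding EF1+fPO allocations from min-max equations}\label{sec:main}

We work with rounded logarithms to base $\rho$. For $g\in M_i$, and for each
attainable utility $u$, fix integers $a_{ig}$ and $c(u)$ with
\begin{equation}\label{eq:logs}
\bigl|a_{ig}-K\ln v_{ig}\bigr|\le1,\qquad
\Bigl|c(u)-K\ln\frac{C}{u+1/2}\Bigr|\le1 .
\end{equation}
Each of them can be computed in time polynomial in the input length, and
$c(u)\ge0$ because $u+1/2<C$.

There is an integer variable $y_{ig}$ for every agent $i$ and good $g$. Agent
$i$ \emph{bids} $y_{ig}+a_{ig}$ on each $g\in M_i$. Let $\x(\y)$ give every good
to its highest bidder, with ties going to the smallest index. Then $i$ receives
$g\in M_i$ if and only if $y_{ig}\ge t_{ig}$, where
\[
t_{ig}=\max_{h\ne i\,:\,g\in M_h}\bigl(y_{hg}+a_{hg}-a_{ig}+\ind{h<i}\bigr).
\]
Our system is
\begin{equation}\label{eq:sys}
y_{ij}=\min_{S\subseteq M_i}\ \max\Bigl\{c(v_i(S)),\
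\max_{g\in S}\bigl(t_{ig}-\ind{g<j}\bigr)\Bigr\}
\qquad(i\in N,\ j\in M).
\end{equation}
Without the term $\ind{g<j}$, the right side would be the lowest level at which
agent $i$ wins a set that fills her budget. That term makes her raise her bids
on one good at a time, so that she overshoots the budget by at most one good.

\begin{algorithm}[h]
\caption{An EF1+fPO allocation from bids}\label{alg}
\begin{algorithmic}[1]
\State Compute the integers $a_{ig}$ and $c(u)$ of~\eqref{eq:logs}.
\State Find an integer solution $\y$ of~\eqref{eq:sys}.
       \Comment{Lemma~\ref{lem:solve}}
\State \Return $\x(\y)$.
\end{algorithmic}
\end{algorithm}

\begin{example}
Take two agents and two goods, with all $v_{ig}=1$ and $a_{ig}=0$. For any
integer $\ell$ with $c(1)<\ell\le c(0)$, the rows $(y_{11},y_{12})=(\ell,\ell-1)$
and $(y_{21},y_{22})=(\ell,\ell)$ solve~\eqref{eq:sys}, and each agent receives
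one good. If both rows were constant, one agent would receive both goods.
\end{example}

\begin{lemma}\label{lem:exists}
System~\eqref{eq:sys} has an integer solution.
\end{lemma}

\begin{proof}
The right side is nondecreasing in $\y$. For integer $\y$ it is an integer
between $0$ and $c(0)$, where the upper bound comes from $S=\emptyset$. Iterating
from $\y=0$ therefore reaches a fixed point.
\end{proof}

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
If $\y$ is an integer solution of~\eqref{eq:sys}, then $\x=\x(\y)$ is EF1 and
fPO.
\end{lemma}

\begin{proof}
Let $\ell_i=y_{i1}$ and $w_i=\rho^{\ell_i}$. The indicator $\ind{g<j}$ lies in
$\{0,1\}$ and is nondecreasing in $j$, so~\eqref{eq:sys} gives
\[
\ell_i=y_{i1}\ge y_{i2}\ge\dots\ge y_{im}\ge\ell_i-1 .
\]
If $g\in\x_i\cap M_h$, then $i$ bids at least as much as $h$ on $g$, so
$\ell_h+a_{hg}\le\ell_i+a_{ig}+1$. With~\eqref{eq:logs} this
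yields~\eqref{eq:mbb}, which is trivial for $g\notin M_h$.

Now fix $i$, and let $j=j_i$ be the last good with $y_{ij}=\ell_i$. Thus
$y_{ig}=\ell_i-1+\ind{g\le j}$ for all $g$.

\emph{Agent $i$ does not overspend.} Let $S=\x_i\setminus\{j\}$. Every $g\in S$
has $t_{ig}\le y_{ig}=\ell_i-1+\ind{g<j}$. Using this $S$ in the equation for
$y_{ij}$ gives $\ell_i\le\max\{c(v_i(S)),\ell_i-1\}$. Hence
$\ell_i\le c(v_i(S))$, and so $w_i\,v_i(S)\le\rho C$.

\emph{Agent $i$ does not underspend.} Let $k=j+1$ if $j<m$, and $k=1$ if $j=m$.
In both cases $y_{ig}=y_{ik}+\ind{g<k}$ for all $g$. Let $S$ attain the minimum
in the equation for $y_{ik}$. Every $g\in S$ has
$t_{ig}\le y_{ik}+\ind{g<k}=y_{ig}$, so $S\subseteq\x_i$. Moreover
$c(v_i(S))\le y_{ik}\le\ell_i$, so
$w_i(v_i(\x_i)+\frac12)\ge w_i(v_i(S)+\frac12)\ge C/\rho$.

This proves~\eqref{eq:budget}, and Lemma~\ref{lem:cert} applies.
\end{proof}

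It remains to replace the minimum over exponentially many sets by a small system.

\begin{lemma}\label{lem:solve}
An integer solution of~\eqref{eq:sys} can be read from the least solution of an
energy system with $O(nm^2U)$ variables, constructible in time polynomial in $U$
and the input length.
\end{lemma}

\begin{proof}
We choose $S$ one good at a time and remember only its value. For $i\in N$,
$j\in M$, $g\in[m+1]$, and $u\in\{v_i(S):S\subseteq[g-1]\}$, introduce a variable
$z_{ij}(g,u)$. Put $z_{ij}(m+1,u)=c(u)$, and for $g\le m$ put
\[
z_{ij}(g,u)=\min\Bigl\{z_{ij}(g+1,u),\
\max\bigl\{z_{ij}(g+1,u+v_{ig}),\ t_{ig}-\ind{g<j}\bigr\}\Bigr\},
\]
omitting the second option when $g\notin M_i$. Identify each $y_{ij}$ with
$z_{ij}(1,0)$, expand $t_{ig}$ by its definition, and give each inner maximum its
own variable. The sets of values $u$ have size at most $U$ and are generated in
order of $g$.

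Every right side is nonnegative when the variables are, so truncating at $0$
changes nothing and we have an energy system. Its least solution is finite,
since $z_{ij}(g,u)\le c(u)$. Unrolling the recursion and distributing $\max$ over
$\min$ gives exactly~\eqref{eq:sys}.
\end{proof}

Lemmas~\ref{lem:key} and~\ref{lem:solve} and Theorem~\ref{thm:games} now give the
theorem of Garg and Murhekar.

\begin{theorem}\label{thm:main}
For every fair division instance with additive valuations, Algorithm~\ref{alg}
computes an EF1+fPO allocation in time polynomial in $n$, $m$, $U$, and the bit
length of the values.
\end{theorem}

Since $U\le m\vm+1$, the time is $\poly{n,m,\vm}$. A $k$-ary instance has
$U\le(m+1)^k$, so for constant $k$ the time is polynomial in the input length.

\begin{remark}\label{rem:po}
The same equations give the pseudo-polynomial EF1+PO algorithm of~\cite{BKV}
without Theorem~\ref{thm:games}. Take $K=30m^2\vm^2$ instead. The iteration in
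Lemma~\ref{lem:exists} stops within $nm\,c(0)+1$ rounds, each evaluated by the
recursion in Lemma~\ref{lem:solve}. The first inequality of~\eqref{eq:rho} still
holds, and hence so does EF1. Since $1\le w_i\le2\rho C$, an integral Pareto
improvement would raise $\sum_iw_iv_i(\x_i)$ by at least $1$.
By~\eqref{eq:mbb}, this sum can rise by at most
$(\rho^3-1)\cdot2\rho C\cdot m\vm<0.8\rho<1$.
\end{remark}

\section{Hardness of finding an EF1+fPO allocation}\label{sec:hard}

This section is not needed for Theorem~\ref{thm:main}. It shows that
Theorem~\ref{thm:main} in turn implies Theorem~\ref{thm:games}.

Consider a mean-payoff game with vertex set $Q$. Replace every weight $r$ by
$(|Q|+1)r+1$. A simple cycle is now positive if it was nonnegative, and negative
otherwise. Then duplicate every edge. Let $E$ be the resulting set of edges,
$r_e$ their weights, and $W=\max_e|r_e|\ge1$. Define the \emph{quota} $q_u$ to be
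$1$ if $u$ belongs to Min, and the out-degree of $u$ minus $1$ if $u$ belongs to
Max. Put
\[
L=3|E|+3,\qquad B=|E|L,\qquad Z=|E|(L+3),\qquad D=(|Q|+1)W .
\]

\textit{The instance.}
There is an agent for every vertex, an agent for every edge, and $Z$ further
agents. Each good $g$ has a \emph{size} $s_g$ and may be \emph{designated} for
some agents.
\begin{itemize}
\item Each edge $e=(u,u')$ has a \emph{large} good of size $L$, designated for
$e$ and $u$, and a \emph{small} good of size $3$, designated for $e$ and $u'$.
These goods have total size $Z$.
\item Each vertex $u$ has $B+1-q_uL$ \emph{private} goods, and each edge has
$B-2$. They have size $1$ and are designated for that agent alone.
\item Undesignated goods of size $1$ bring the total size up to $nB$.
\end{itemize}
Let $b_{ig}=D$ if $g$ is designated for $i$ and $b_{ig}=0$ otherwise, except that
an edge $e$ has $b_{eg}=D-r_e$ for her small good. Thus $0\le b_{ig}\le2D$. The
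values are
\[
v_{ig}=s_g(H+b_{ig}),\qquad H=2nD(B+D).
\]
The instance is $6$-ary and has polynomial size. Fix any EF1+fPO allocation $\x$.
Write $s(X)$ for the total size of a bundle $X$, and $\hat s(X)$ for its size
after a largest good is removed, with $\hat s(\emptyset)=0$.

\begin{lemma}\label{lem:sizes}
Every agent $i$ has $s(\x_i)\ge B-1$ and $\hat s(\x_i)\le B$.
\end{lemma}

\begin{proof}
Let $\mu=\min_is(\x_i)$, so $\mu\le B$. EF1 for an agent attaining $\mu$ gives
$H\hat s(\x_h)\le(H+2D)\mu<H(\mu+1)$. Hence $\hat s(\x_h)\le\mu$ for all $h$. The
removed goods have total size at most $n+Z<2n$. Summing over $h$ gives
$nB<n\mu+2n$, so $\mu\ge B-1$.
\end{proof}

\begin{lemma}\label{lem:pot}
One can compute in polynomial time numbers $\pi_i$ with $\max_i\pi_i=0$ such that
the owner of each good $g$ maximizes $\pi_i+b_{ig}$.
\end{lemma}

\begin{proof}
These are difference constraints. The Bellman--Ford algorithm solves them unless
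there are distinct agents $i_1,\dots,i_k$ and goods $g_t\in\x_{i_t}$ with
$\sum_t(b_{i_{t+1}g_t}-b_{i_tg_t})\ge1$, where $i_{k+1}=i_1$. In that case the
bounds $\xi-\xi^2/2\le\ln(1+\xi)\le\xi$ for $\xi\ge0$ give
\[
\ln\prod_t\frac{v_{i_{t+1}g_t}}{v_{i_tg_t}}\ \ge\ \frac1H-\frac{2nD^2}{H^2}\ >\ 0 .
\]
Pass a small fraction of each $g_t$ to $i_{t+1}$, in amounts that leave
$i_2,\dots,i_k$ indifferent. Then $i_1$ gains, contradicting fPO.
\end{proof}

\begin{lemma}\label{lem:ineq}
Let $F_u$ be the maximum of $\pi_{u'}+r_e$ over the edges $e=(u,u')$ if $u$
belongs to Max, and the minimum if $u$ belongs to Min. If $\pi_u<0$, then
$\pi_u\ge F_u$. If $\pi_u>W-D$, then $\pi_u\le F_u$.
\end{lemma}

\begin{proof}
Since $\max_i\pi_i=0$, an agent with $\pi_i<0$ holds only goods designated for
her. If $\pi_i>W-D$, then each good designated for $i$ has $\pi_i+b_{ig}>0$, so
it is held by an agent for whom it is designated. We combine these two facts with
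Lemma~\ref{lem:sizes}.

Suppose $\pi_u<0$. Then $u$ holds at least $q_u$ of her large goods, since
otherwise $s(\x_u)\le B+1-L+3|E|=B-2$. If she holds the large good of
$e=(u,u')$, then $\pi_e\le\pi_u<0$. So $e$ needs her small good to reach size
$B-1$, which gives $\pi_u\ge\pi_e\ge\pi_{u'}+r_e$. For Min, this inequality holds
on some outgoing edge. For Max it holds on all but at most one, and hence on all,
because edges are duplicated.

Suppose $\pi_u>W-D$. Then $u$ holds all her private goods. She therefore holds at
most $q_u$ large goods, since otherwise $\hat s(\x_u)\ge B+1$. If she misses the
large good of $e=(u,u')$, then $e$ holds it and $\pi_e\ge\pi_u>W-D$. So $e$ also
holds all her private goods, and the small good would make $\hat s(\x_e)\ge B+1$.
Thus $u'$ holds the small good, which gives $\pi_u\le\pi_e\le\pi_{u'}+r_e$. For
Max, this inequality holds on some outgoing edge. For Min it holds on all but at
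most one, and hence on all.
\end{proof}

\begin{theorem}\label{thm:hard}
Solving a mean-payoff game reduces in polynomial time to finding an EF1+fPO
allocation of a $6$-ary instance. In particular, Theorem~\ref{thm:main} implies
Theorem~\ref{thm:games}.
\end{theorem}

\begin{proof}
For some $k\in\{0,\dots,|Q|\}$, no vertex has its $\pi_u$ in $(-(k+1)W,-kW]$. Let
$P=\{u\in Q:\pi_u>-kW\}$. Potentials in $P$ exceed those in $Q\setminus P$ by
more than $W$.

Every $u\in P$ has $\pi_u>W-D$, so $\pi_u\le F_u$. An edge $e=(u,u')$ with
$u\in P$ and $r_e\ge\pi_u-\pi_{u'}$ ends in $P$. Hence, starting in $P$, Max can
ensure that only such edges are used. Every simple cycle of these edges is
nonnegative, and so was nonnegative in the original weights. Thus Max wins the
original game from $P$.

Every $u\notin P$ has $\pi_u<0$, so $\pi_u\ge F_u$. In the same way, Min can keep
the token outside $P$ using only edges with $r_e\le\pi_u-\pi_{u'}$. Every simple
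cycle of these edges is nonpositive, and so had original weight at most $-1$.
Thus Min wins from $Q\setminus P$, and $P$ is the solution of the game.

Finally, a $6$-ary instance has $U\le(m+1)^6$, which gives the second claim.
\end{proof}

\section{Discussion}

The theorem of Garg and Murhekar separates into two parts. The part about fair
division is system~\eqref{eq:sys} and its short verification. The remaining part
is the solution of a mean-payoff game, and Theorem~\ref{thm:hard} shows that it
cannot be removed. This also indicates how serious the gap noted
in~\cite{Mahara} is: a $\poly{n,m,U}$ bound for the price-raising algorithm
of~\cite{GM} would make that algorithm a polynomial-time method for mean-payoff
games. An elementary proof of Theorem~\ref{thm:main} therefore exists exactly
when an elementary proof of Theorem~\ref{thm:games} does, and we leave finding
one open.

\end{document}
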